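\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\HA}{\mathcal{H}^s_{\mathbf{A}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Open set condition and pseudo Hausdorff measure of affine IFSs with arbitrary linear parts
\footnotetext{Math Subject Classifications. 28A80, 28A78, 52C22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
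\maketitle

\begin{abstract}
Let $K$ be the attractor of a finite family of invertible affine contractions $f_i(x)=A_ix+t_i$ of $\R^n$, and let $s$ be the solution of $\sum_i|\det A_i|^{s/n}=1$. When all the $A_i$ are equal, Fu, Gabardo and Qiu proved that the open set condition (OSC) is equivalent to the positivity of the $s$-dimensional pseudo Hausdorff measure of $K$. We determine the values of $s$ for which this equivalence holds with no assumption on the matrices: for $n\ge2$, it does so exactly when $s\ge n$. The main case is $s=n$. We prove that if $\sum_i|\det A_i|=1$ and $K$ has positive Lebesgue measure, then $K$ has non-empty interior and the OSC holds. This contains a theorem of Schief on similarities and a theorem of Lagarias and Wang on self-affine tiles. For each $s<n$ we show by examples that both implications can fail, and that both are valid when the products of the $A_i$ have comparable shapes. We also give an exact formula for the measure which needs no separation condition.
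\end{abstract}

\section{Introduction}

\begin{definition}
An affine iterated function system (affine IFS) on $\R^n$ is a family $\{f_i(x)=A_ix+t_i\}_{i=1}^N$, $N\ge2$, where the matrices $A_i$ are invertible and $\|A_i\|<1$ for some fixed norm on $\R^n$. Its attractor is the unique non-empty compact set $K$ with $K=\bigcup_if_i(K)$. Its pseudo similarity dimension is the number $s>0$ determined by
$$\sum_{i=1}^N|\det A_i|^{s/n}=1.$$
\end{definition}

Put $p_i=|\det A_i|^{s/n}$ and $\Sigma=\{1,\dots,N\}$, and let $\Sigma^*$ be the set of finite words, the empty word included. For $\bi=i_1\dots i_k$ we write $|\bi|=k$ and
$$f_\bi=f_{i_1}\circ\dots\circ f_{i_k},\qquad A_\bi=A_{i_1}\cdots A_{i_k},\qquad p_\bi=p_{i_1}\cdots p_{i_k},\qquad K_\bi=f_\bi(K).$$
For $0<\delta<1$, let $\Sigma_\delta=\{i_1\dots i_k:\ p_{i_1\dots i_k}\le\delta<p_{i_1\dots i_{k-1}}\}$. Lebesgue measure on $\R^n$ is denoted by $\Leb$.

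\begin{definition}
The IFS satisfies the open set condition (OSC) if the sets $f_1(V),\dots,f_N(V)$ are pairwise disjoint subsets of $V$ for some non-empty bounded open set $V$. It satisfies the strong open set condition (SOSC) if $V$ can be chosen to meet $K$.
\end{definition}

For similarities, Schief \cite{S}, building on Bandt and Graf \cite{BG}, proved that the OSC, the SOSC and $\mathcal H^s(K)>0$ are equivalent. For the systems $\{A^{-1}(x+d)\}_{d\in\mathcal D}$ given by one expanding matrix $A$, He and Lau \cite{HL} replaced the Euclidean norm by a pseudo norm $w$ adapted to $A$. They showed that the OSC makes the resulting pseudo Hausdorff measure $\mathcal H_w^s(K)$ positive. The converse is the main theorem of Fu, Gabardo and Qiu \cite[Theorem 1.1]{FGQ}. The purpose of this paper is to find out how far the assumption of a common linear part can be removed from that theorem.

The balls of $w$ are, up to constants, the translates of the sets $A^{-k}B$, where $B$ is the open unit ball. This suggests the following definition for a general tuple $\mathbf A=(A_1,\dots,A_N)$.

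\begin{definition}
The pseudo Hausdorff measure of $E\subset\R^n$ is
$$\HA(E)=\lim_{k\to\infty}\inf\Big\{\sum_m|\det A_{\bi_m}|^{s/n}:\ E\subset\bigcup_m(x_m+A_{\bi_m}B),\ x_m\in\R^n,\ |\bi_m|\ge k\Big\}.$$
\end{definition}

A change of norm alters $\HA$ by a bounded factor only. Up to such factors, $\HA(K)$ equals $\mathcal H^s(K)$ for similarities, $\mathcal H^s_w(K)$ for a common linear part, and $\Leb(K)$ whenever $s=n$ (see Lemma \ref{l-compare} for the last two). We say that $\mathbf A$ has \emph{comparable shapes} if
\begin{equation}\label{e-shapes}
C_1:=\sup\{\|A_\bi^{-1}A_\bj\|:\ |\det A_\bj|\le|\det A_\bi|\}<\infty .
\end{equation}
This is the case if the $A_i$ are similarities, or if they are positive powers of one matrix.

\begin{theorem}\label{t-main}
Suppose that either $s\ge n$ and the linear parts are arbitrary, or $s$ is arbitrary and the linear parts have comparable shapes. Then the following conditions are equivalent.
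\begin{enumerate}[(i)]
\item The OSC holds.
\item The SOSC holds.
\item $0<\HA(K)<\infty$.
\item There is an open ball $U$ such that, for each $0<\delta<1$, the sets $f_\bi(U)$, $\bi\in\Sigma_\delta$, are pairwise disjoint.
\end{enumerate}
\end{theorem}

For the system $\{A^{-1}(x+d)\}_{d\in\mathcal D}$ with $0\in\mathcal D$, condition (iv) says that the sums $d_0+Ad_1+\dots+A^{k-1}d_{k-1}$ of each length are distinct and uniformly separated. So Theorem \ref{t-main} contains \cite[Theorem 1.1]{FGQ}.

When $s>n$ all four conditions fail, by a volume count. The case of comparable shapes is an adaptation of Schief's argument, and is close to the results on semiconformal systems in \cite{KV,RV} and on graph-directed systems in \cite{AL}. The substance of Theorem \ref{t-main} is the case $s=n$, which can be stated without any pseudo measure.

\begin{theorem}\label{t-tile}
Let $\{f_i\}$ be any affine IFS on $\R^n$ with $\sum_i|\det A_i|=1$. Then
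$$\Leb(K)>0\iff\inte K\ne\emptyset\iff\text{the OSC holds}.$$
If these conditions hold, then $V=\inte K$ gives the SOSC, $K$ is the closure of its interior, $\partial K$ has upper box dimension less than $n$, and $\R^n$ can be tiled by affine copies of $K$.
\end{theorem}

The equivalence in Theorem \ref{t-tile} is due to Schief \cite{S} for similarities and to Lagarias and Wang \cite{LW} for a common linear part. We know of no earlier proof for general linear parts, even diagonal ones in the plane. The determinant condition cannot be dropped, as there are planar self-similar sets with positive area and empty interior \cite{CJPPS}. In the range $\sum_i|\det A_i|>1$, Feng and Feng \cite{FF} give sufficient conditions for non-empty interior for almost all translations. The ordinary Hausdorff measure of dominated planar self-affine sets is studied in \cite{BKY,B}. We make no claim about that measure in dimensions below $n$.

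\vspace{0.3cm}

The classical proofs use the fact that a piece of $K$ which comes close to a piece of the same size has a comparable shape. For general linear parts this is false. A neighbour may be an arbitrarily thin needle that carries almost no mass near the given piece, so that Schief's maximality argument does not exclude it. We do not exclude such neighbours directly. We show that they are rare enough for the Borel--Cantelli lemma, so that a random blow-up of $K$ is eventually constant in each ball. A separate argument shows that when $s=n$ this blow-up fills almost all of $\R^n$. Together the two facts produce an interior point.

It is natural to ask for Theorem \ref{t-main} with no hypothesis at all. That statement is false in every dimension $s<n$.

\begin{theorem}\label{t-sharp}
Let $n\ge2$ and $0<s<n$. Among the affine IFSs on $\R^n$ with pseudo similarity dimension $s$, there is
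\begin{enumerate}[(a)]
\item one for which $0<\HA(K)<\infty$ and the OSC fails;
\item one for which the SOSC holds and $\HA(K)=0$.
\end{enumerate}
\end{theorem}

Hence, for $n\ge2$, \emph{the equivalence between the OSC and $\HA(K)>0$ holds for all affine IFSs of pseudo similarity dimension $s$ if and only if $s\ge n$.}

\vspace{0.3cm}

Let $\sigma$ be the probability measure on $K$ with $\sigma=\sum_ip_i\,\sigma\circ f_i^{-1}$. For a common linear part, $\mathcal H_w^s(K)$ is expressed in \cite{FGQ} as the reciprocal of a density of $\sigma$ when the OSC holds, following Olsen's work on the self-similar case \cite{O}. A formula of this type is valid in general.

\begin{theorem}\label{t-formula}
For every affine IFS we have $\HA(K)=\Theta^{-1}<\infty$, where
$$\Theta=\sup_{x\in\R^n,\ \bi\in\Sigma^*}\frac{\sigma(x+A_\bi B)}{|\det A_\bi|^{s/n}}\in(0,\infty].$$
\end{theorem}

Theorem \ref{t-tile} also decides the absolute continuity of self-affine measures up to and including the critical entropy.

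\begin{corollary}\label{c-ac}
Let $\nu=\sum_iq_i\,\nu\circ f_i^{-1}$ be a self-affine probability measure with positive weights such that $\sum_iq_i\log(q_i/|\det A_i|)\ge0$. If $q_i=|\det A_i|$ for all $i$ and the OSC holds, then $\nu$ is normalized Lebesgue measure on $K$. In every other case $\nu$ is singular.
\end{corollary}

Section 2 contains notation and three elementary lemmas. Theorem \ref{t-formula} is proved in Section 3, and the overlap estimate in Section 4. Section 5 treats blow-ups and gives the proofs of Theorem \ref{t-tile} and Corollary \ref{c-ac}. Theorems \ref{t-main} and \ref{t-sharp} are proved in Sections 6 and 7.

\section{Preliminaries}

Let $P$ be the Bernoulli measure on $\Sigma^{\mathbb N}$ with weights $p_i$, and let $\pi(\omega)=\lim_kf_{\omega_1\dots\omega_k}(0)$. Then $K=\pi(\Sigma^{\mathbb N})$ and $\sigma=P\circ\pi^{-1}$ (see \cite{H}). The \emph{weight} of a family of words is the sum of its numbers $p_\bi$. Two words are \emph{incomparable} if neither is a prefix of the other. The words of $\Sigma_\delta$ are pairwise incomparable, every infinite sequence begins with one of them, and they satisfy $p_*\delta<p_\bi\le\delta$, where $p_*=\min_ip_i$.

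Let $E$ be a Borel set. For every word $\bv$,
\begin{equation}\label{e-mono}
\sigma(f_\bv(E))\ge p_\bv\,\sigma(E).
\end{equation}
If $\mathcal J$ is a family of pairwise incomparable words with $K_\bj\subset E$ for all $\bj\in\mathcal J$, then the corresponding cylinders are disjoint subsets of $\pi^{-1}(E)$. Thus
\begin{equation}\label{e-weight}
\sum_{\bj\in\mathcal J}p_\bj\le\sigma(E).
\end{equation}

Set $\rho=\max_i\|A_i\|$ and $\kappa=\min_i\|A_i^{-1}\|^{-1}$, so that $0<\kappa\le\rho<1$. Fix any $R>\max_i\|t_i\|/(1-\rho)$. Let $Q$ be the closed ball of radius $R$ about $0$, and $Q'$ the open ball of radius $2R$ about $0$. Then $f_i(Q)\subset\inte Q$ and $K\subset\inte Q$. Fix an integer $L\ge2$ with $2\rho^L<\kappa$.

\begin{lemma}\label{l-scale}
If $\bi$ is non-empty, $|\bj|\ge L|\bi|$ and $f_\bj(Q)\cap f_\bi(Q)\ne\emptyset$, then $f_\bj(Q)\subset f_\bi(Q')$.
\end{lemma}
\begin{proof}
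The set $f_\bi^{-1}f_\bj(Q)$ meets $Q$ and has diameter at most $2R(\rho^L/\kappa)^{|\bi|}<R$.
\end{proof}

\begin{lemma}\label{l-compare}
\begin{enumerate}[(a)]
\item If $A_i=A^{-1}$ for all $i$, then $C^{-1}\mathcal H_w^s\le\HA\le C\,\mathcal H_w^s$ for some constant $C$.
\item If $s=n$, then $\Leb(K)\le\Leb(B)\,\HA(K)\le2^n\Leb(K)$. If $s>n$, then $\HA(K)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The measure $\mathcal H^s_w$ is the Hausdorff measure built from the diameter $\diam_wE=\sup_{x,y\in E}w(x-y)$. By \cite{HL}, $w(Ax)=|\det A|^{1/n}w(x)$, $w$ is bounded on bounded sets, and $\{w<c\}\subset B$ for some $c>0$. Put $r_k=|\det A|^{-k/n}$. A translate of $A^{-k}B$ then has $w$-diameter at most a constant times $r_k$. Conversely, a set of $w$-diameter less than $cr_k$ lies in a translate of $A^{-k}B$. This gives (a).

(b) The first inequality holds because $\Leb(x+A_\bi B)=|\det A_\bi|\Leb(B)$. For the rest, choose a maximal set of points $x_1,\dots,x_m\in K$ for which the sets $x_j+\frac12A_1^kB$ are disjoint. The sets $x_j+A_1^kB$ cover $K$, and
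$$m\,|\det A_1^k|^{s/n}\le2^n\,|\det A_1|^{k(s/n-1)}\,\frac{\Leb(K+A_1^kB)}{\Leb(B)}.$$
Now let $k\to\infty$ and use $\Leb(K+A_1^kB)\to\Leb(K)$.
\end{proof}

\begin{lemma}\label{l-volume}
For every affine IFS, the OSC implies condition (iv) of Theorem \ref{t-main}. Condition (iv) implies that $s\le n$, and that $\Leb(K)>0$ if $s=n$.
\end{lemma}
\begin{proof}
Under the OSC, incomparable words give disjoint images of $V$, so any ball $U\subset V$ will do. Assume (iv) and $s\ge n$. Then
$$\Leb\Big(\bigcup_{\bi\in\Sigma_\delta}f_\bi(U)\Big)=\Leb(U)\sum_{\bi\in\Sigma_\delta}p_\bi^{n/s}\ge\delta^{n/s-1}\Leb(U).$$
For small $\delta$ this union lies in any prescribed neighbourhood of $K$. Letting $\delta\to0$, we get $s=n$ and $\Leb(K)\ge\Leb(U)$.
\end{proof}

\section{Proof of Theorem \ref{t-formula}}

Call $x+A_\bi B$ a \emph{cell} of cost $p_\bi$. The map $f_\bv$ sends cells to cells and multiplies the cost by $p_\bv$. Every cover of $K$ by cells has total cost at least $\Theta^{-1}\sigma(K)$, so $\HA(K)\ge\Theta^{-1}$.

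For the reverse inequality we cover $K$ by iterated copies of one cell, an idea familiar from the self-similar case \cite{O}. Let $U=x+A_\bi B$ satisfy $\sigma(U)>0$. Let $c_l$ be the weight of the words $\bj\in\Sigma^l$ with $K_\bj\subset U$. Since $U$ is open, $c_l\to\sigma(U)$. Fix $l$ with $c_l>0$, and let $\mathcal E$ consist of the other words of length $l$. Then $K\subset U\cup\bigcup_{\bj\in\mathcal E}K_\bj$, and iteration gives
$$K\subset\bigcup_{r=0}^{m-1}\bigcup_{\bj\in\mathcal E^r}f_\bj(U)\ \cup\bigcup_{\bj\in\mathcal E^m}K_\bj .$$
If $C_0$ translates of $B$ cover $K$, we obtain a cover of $K$ by cells with total cost at most
$$p_\bi\sum_{r=0}^{m-1}(1-c_l)^r+C_0(1-c_l)^m\le\frac{p_\bi}{c_l}+C_0(1-c_l)^m.$$
The images of this cover under all the maps $f_\bv$, $|\bv|=k$, form a cover of $K$ with the same cost, in which all words have length at least $k$. So the last bound also bounds $\HA(K)$. Letting $m\to\infty$ and then $l\to\infty$ gives $\HA(K)\le p_\bi/\sigma(U)$. Taking the infimum over $U$ finishes the proof. \qed

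\section{The weight of the overlapping words}

In this section $s$ and the linear parts are arbitrary, and we assume that $\HA(K)>0$. Finitely many translates of $B$ cover $Q'$, so Theorem \ref{t-formula} gives
$$M:=\sup_{|\bk|\ge1}\frac{\sigma(f_\bk(Q'))}{p_\bk}<\infty .$$
By (\ref{e-mono}), $M\ge1$. We begin with a weighted form of Schief's choice of a word with the largest number of neighbours.

\begin{lemma}\label{l-schief}
For each $\varepsilon>0$ there is a non-empty word $\bk$ with the following property. Let $\bu=a\bv\bk$, where $a\in\Sigma$ and $\bv\in\Sigma^*$. Let $\mathcal J$ be a family of pairwise incomparable non-empty words, none beginning with $a$, such that $K_\bj\subset f_\bu(Q')$ for all $\bj\in\mathcal J$. Then $\sum_{\bj\in\mathcal J}p_\bj\le\varepsilon p_\bu$.
\end{lemma}
\begin{proof}
Choose $\bk$ with $\sigma(f_\bk(Q'))\ge(M-\varepsilon)p_\bk$. The set $\pi^{-1}(f_\bu(Q'))$ has $P$-measure at most $Mp_\bu$. By (\ref{e-mono}), the sequences in it which begin with $a$ have measure
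$$p_a\,\sigma(f_{\bv\bk}(Q'))\ge p_ap_\bv\,\sigma(f_\bk(Q'))\ge(M-\varepsilon)p_\bu .$$
The cylinders of the words in $\mathcal J$ are disjoint and lie in the remaining part of this set.
\end{proof}

Call a non-empty word $\bi=i_1\dots i_k$ \emph{overlapping} if $f_\bi(Q)\cap K_b\ne\emptyset$ for some letter $b\ne i_1$. Non-empty prefixes of overlapping words are overlapping. Hence the weight $\beta_k$ of the overlapping words of length $k$ is non-increasing in $k$.

\begin{proposition}\label{p-decay}
If $\HA(K)>0$, then $\beta_k=O(k^{-\gamma})$ for every $\gamma>0$. In particular, $\sum_k\beta_k<\infty$.
\end{proposition}
\begin{proof}
Put $\Lambda=2L^2$. Choose $\varepsilon>0$ with $M\varepsilon\le\frac12\Lambda^{-\gamma}$, and let $\bk$ be given by Lemma \ref{l-schief}. It is essential that $\Lambda$ does not depend on $\varepsilon$.

\vspace{0.2cm}
\noindent{\bf Claim 1:} If $\bu=a\bv\bk$ and $|\bu|\le m$, then the overlapping words of length $L^2m$ which begin with $\bu$ have weight at most $M\varepsilon p_\bu$.

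\vspace{0.2cm}
Let $\mathcal J$ be the set of words $\bj$ of length $Lm$ which do not begin with $a$ and satisfy $K_\bj\cap f_\bu(Q)\ne\emptyset$. By Lemma \ref{l-scale}, $K_\bj\subset f_\bu(Q')$ for these words. By Lemma \ref{l-schief}, $\mathcal J$ has weight at most $\varepsilon p_\bu$.

Let $\bi$ be an overlapping word of length $L^2m$ which begins with $\bu$. The set $f_\bi(Q)$ lies in $f_\bu(Q)$ and meets $K_b$ for some $b\ne a$. It therefore meets $K_\bj$ for some $\bj\in\mathcal J$. A second application of Lemma \ref{l-scale} gives $K_\bi\subset f_\bj(Q')$. By (\ref{e-weight}), the weight of all such words $\bi$ is at most
$$\sum_{\bj\in\mathcal J}\sigma(f_\bj(Q'))\le M\sum_{\bj\in\mathcal J}p_\bj\le M\varepsilon p_\bu .$$

\noindent{\bf Claim 2:} $\beta_{\Lambda m}\le(M\varepsilon+\eta_m)\beta_m$ for $m\ge1$, where $\eta_m=(1-p_\bk)^{\lfloor m/|\bk|\rfloor}$.

\vspace{0.2cm}
Each overlapping word of length $\Lambda m$ has an overlapping prefix $\bw$ of length $m$. Fix $\bw$. Its extensions of length $\Lambda m$ with no occurrence of $\bk$ within the positions $m+1,\dots,2m$ have weight at most $\eta_mp_\bw$. Each of the other extensions has a shortest prefix of the form $\bu=\bw\bv\bk$, and $|\bu|\le2m$. These prefixes $\bu$ are pairwise incomparable, so their weight is at most $p_\bw$. By Claim 1, with $2m$ in place of $m$, their overlapping extensions of length $\Lambda m$ have weight at most $M\varepsilon p_\bw$. Summing over $\bw$ proves the claim.

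\vspace{0.2cm}
Since $\eta_m\to0$, we have $\beta_{\Lambda m}\le\Lambda^{-\gamma}\beta_m$ for all large $m$. As $\beta_k$ is non-increasing, the proposition follows.
\end{proof}

\section{Blow-ups and the proof of Theorem \ref{t-tile}}

For $\omega\in\Sigma^{\mathbb N}$ define
$$g_k=f_{\omega_k}\circ\dots\circ f_{\omega_1},\qquad F_k=g_k^{-1}(K),\qquad F=\bigcup_{k\ge1}F_k .$$
The compact sets $F_k$ increase with $k$, because $F_{k-1}=g_k^{-1}(K_{\omega_k})$. The set $F$ is a \emph{blow-up} of $K$. Blow-ups have been used to construct tilings from attractors that are already known to have interior points \cite{St,BV}. Here we use them to find such points.

\begin{proposition}\label{p-stable}
If $\HA(K)>0$, then for $P$-almost every $\omega$ there is $k$ with $F\cap Q=F_k\cap Q$.
\end{proposition}
\begin{proof}
The word $\omega_k\dots\omega_1$ is overlapping with probability $\beta_k$. By Proposition \ref{p-decay} and the Borel--Cantelli lemma, almost surely this happens for only finitely many $k$. For every other $k\ge2$ we have $g_k(Q)\cap K\subset K_{\omega_k}$, that is, $F_k\cap Q=F_{k-1}\cap Q$.
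\end{proof}

Suppose now that $s=n$ and $\Leb(K)>0$. Since $\sum_i\Leb(K_i)=\Leb(K)$, we have
\begin{equation}\label{e-disjoint}
\Leb(K_i\cap K_j)=0\quad\text{for }i\ne j .
\end{equation}
It follows that $\Leb|_K/\Leb(K)$ satisfies the equation defining $\sigma$, and so equals $\sigma$.

The density theorem in $\R^n$ cannot be applied to the sets $g_k(Q)$, whose eccentricity is unbounded and whose directions vary. We use only the density theorem on lines, and gain one direction of translation invariance at a time. This is similar in spirit to the induction along a flag in Ledrappier--Young theory, but needs no Lyapunov exponents.

\begin{proposition}\label{p-full}
If $s=n$ and $\Leb(K)>0$, then $\Leb(\R^n\setminus F)=0$ for $P$-almost every $\omega$.
\end{proposition}
\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis, and let $\Leb^1$ be Lebesgue measure on $\R$. Define the Borel functions
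$$\phi_k(y)=\max_{1\le j\le n}\ \sup_{0<r\le\rho^{k/2}}\frac1{2r}\,\Leb^1\{t\in[-r,r]:\ y+te_j\notin K\}.$$
By the one-dimensional density theorem and Fubini's theorem, $\phi_k(y)\to0$ for $\Leb$-almost every $y\in K$. Since $0\le\phi_k\le1$, it follows that $\int\phi_k\,d\sigma\to0$. Choose an infinite set $\mathcal N\subset\mathbb N$ with $\sum_{k\in\mathcal N}\int\phi_k\,d\sigma<\infty$.

For $k>l$, the substitution $y=g_l(x)$ and the invariance of $\sigma$ give
$$\int\frac1{\Leb(F_l)}\int_{F_l}\phi_k(g_k(x))\,dx\,dP(\omega)
=\iint\phi_k(f_{\omega_k\dots\omega_{l+1}}(y))\,d\sigma(y)\,dP(\omega)=\int\phi_k\,d\sigma .$$
Hence, for almost every $\omega$,
\begin{equation}\label{e-good}
\lim_{\mathcal N\ni k\to\infty}\int_{F_l}\phi_k(g_k(x))\,dx=0\qquad\text{for every }l\ge1.
\end{equation}
Fix such an $\omega$ and consider the linear subspace
$$W=\{v\in\R^n:\ \Leb\big(F\,\triangle\,(F+tv)\big)=0\text{ for all }t\in\R\}.$$
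If $W=\R^n$, then the indicator function of $F$ is constant almost everywhere. The constant is $1$ because $K\subset F$, and we are done. Suppose that $W\ne\R^n$.

There is $c_0>0$, depending only on the norm, such that every proper subspace is at distance at least $c_0$ from some $e_j$. (Test the $e_j$ against a functional of norm one which vanishes on the subspace.) Let $G_k$ be the linear part of $g_k$, and choose $j(k)$ with $\dist(e_{j(k)},G_kW)\ge c_0$. Since $\|G_k\|\le\rho^k$,
$$d_k:=\dist(G_k^{-1}e_{j(k)},W)\ge c_0\rho^{-k}.$$
Put $z_k=d_k^{-1}G_k^{-1}e_{j(k)}$. We can write $z_k=v_k+w_k$ with $w_k\in W$ and $\|v_k\|=\dist(v_k,W)=1$. After passing to an infinite subset of $\mathcal N$, we may assume that $v_k\to v$. Then $\dist(v,W)=1$.

Fix $l\ge1$ and $T>0$. If $x+tz_k\notin F$, then
$$g_k(x)+(t/d_k)e_{j(k)}=g_k(x+tz_k)\notin K.$$
For large $k$ we have $T/d_k\le\rho^{k/2}$, and therefore, for every $x$,
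$$\Leb^1\{t\in[-T,T]:\ x+tz_k\notin F\}\le2T\,\phi_k(g_k(x)).$$
Set $\psi(u)=\Leb((F_l+u)\setminus F)$. Integrating the last inequality over $x\in F_l$ and using (\ref{e-good}), we obtain
$$\int_{-T}^T\psi(tz_k)\,dt\to0\qquad(k\in\mathcal N,\ k\to\infty).$$
The function $\psi$ is bounded and continuous, because $F_l$ has finite measure. By the definition of $W$, it satisfies $\psi(u+w)=\psi(u)$ for $w\in W$. So we may replace $z_k$ by $v_k$ and pass to the limit, which gives $\psi(tv)=0$ for all $|t|\le T$. Since $l$ and $T$ are arbitrary, $\Leb((F+tv)\setminus F)=0$ for every $t\in\R$. Using this for both $t$ and $-t$ shows that $v\in W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tile}]
By Lemma \ref{l-volume}, the OSC implies $\Leb(K)>0$.

Assume that $\Leb(K)>0$. Then $\HA(K)>0$ by Lemma \ref{l-compare}, so Propositions \ref{p-stable} and \ref{p-full} both apply. For almost every $\omega$ there is thus a $k$ such that the compact set $F_k\cap Q$ has full measure in $Q$. This forces $Q\subset F_k$, that is, $g_k(Q)\subset K$. Hence $\inte K\ne\emptyset$.

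Assume that $V=\inte K\ne\emptyset$. Each $f_i(V)$ is an open subset of $K$, and hence lies in $V$. For $i\ne j$, the open set $f_i(V)\cap f_j(V)$ is null by (\ref{e-disjoint}), and hence empty. So $V$ gives the SOSC, and the three conditions are equivalent.

We turn to the remaining assertions. Every $K_\bi$ contains the subset $f_\bi(V)$ of $V$, so $V$ is dense in $K$. Choose a non-empty word $\bk$ with $K_\bk\subset V$. Let $l=|\bk|$ and $\mathcal E=\Sigma^l\setminus\{\bk\}$. Then $\partial K\subset\bigcup_{\bj\in\mathcal E}f_\bj(\partial K)$. By iteration, the open $R\kappa^{lm}$-neighbourhood of $\partial K$ lies in $\bigcup_{\bj\in\mathcal E^m}f_\bj(Q')$, which has measure at most $(1-p_\bk)^m\Leb(Q')$. Therefore
$$\overline{\dim}_B\,\partial K\le n-\frac{\log(1-p_\bk)}{l\log\kappa}<n .$$
Finally, $R$ can be any large integer. So for almost every $\omega$, each ball lies in some $F_k$. The families $\{g_k^{-1}(K_\bj):|\bj|=k\}$ increase with $k$, and their members have disjoint interiors. Their union is a tiling of $\R^n$.
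\end{proof}

\begin{proof}[Proof of Corollary \ref{c-ac}]
If $q_i=|\det A_i|$ for all $i$, then $s=n$ and $\nu=\sigma$. By Theorem \ref{t-tile}, either the OSC holds and $\sigma=\Leb|_K/\Leb(K)$, or it fails and $\Leb(K)=0$.

The other case is a standard random walk argument. Under the Bernoulli measure with weights $q_i$, the sequence $\log(q_{\omega_1\dots\omega_k}/|\det A_{\omega_1\dots\omega_k}|)$ is a random walk with non-negative mean and with steps that are not all zero. It is therefore almost surely unbounded above. For $T>1$, consider the words $\bi$ with $q_\bi\ge T|\det A_\bi|$ that have no proper prefix with this property. They are pairwise incomparable. The union of their sets $K_\bi$ has $\nu$-measure $1$ and Lebesgue measure at most $\Leb(K)/T$. Letting $T\to\infty$ shows that $\nu$ is singular.
\end{proof}

\section{Proof of Theorem \ref{t-main}}

The implication (ii)$\Rightarrow$(i) is trivial, (i)$\Rightarrow$(iv) is in Lemma \ref{l-volume}, and $\HA(K)<\infty$ by Theorem \ref{t-formula}. It remains to prove (iv)$\Rightarrow$(iii)$\Rightarrow$(ii).

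If $s>n$, both (iii) and (iv) fail, by Lemmas \ref{l-compare} and \ref{l-volume}. If $s=n$, the two implications follow from these lemmas and Theorem \ref{t-tile}. So assume (\ref{e-shapes}). The following arguments are those of Hutchinson \cite{H} and Schief \cite{S}, with cells in place of balls.

\vspace{0.2cm}
\noindent{\bf (iv)$\Rightarrow$(iii).} Let $E=x+A_\bi B$ with $\bi$ non-empty, and let $\delta=p_\bi$. If $\bj\in\Sigma_\delta$ and $K_\bj$ meets $E$, then by (\ref{e-shapes})
$$f_\bj(U)\subset x+C_2A_\bi B,\qquad C_2=1+C_1\diam(K\cup U).$$
These sets $f_\bj(U)$ are disjoint, and each has measure at least $p_*^{n/s}|\det A_\bi|\Leb(U)$. Their number is thus at most a constant $C_3$ independent of $E$. Hence $\sigma(E)\le C_3p_\bi$, and Theorem \ref{t-formula} gives $\HA(K)>0$.

\vspace{0.2cm}
\noindent{\bf (iii)$\Rightarrow$(ii).} Choose $l$ with $2C_1\rho^l<1$, and let $\bk$ be given by Lemma \ref{l-schief} with $\varepsilon=p_*^{l+1}$.

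We claim that no word $\bu=a\bv\bk$ is overlapping. Suppose that $z\in f_\bu(Q)\cap K_b$ with $b\ne a$, and put $\delta=p_\bu$. Then $z\in K_{\bj\bw}$ for some $\bj\in\Sigma_\delta$ beginning with $b$ and some $\bw\in\Sigma^l$. The set $f_\bu^{-1}(K_{\bj\bw})$ meets $Q$ and has diameter at most $2RC_1\rho^l<R$. So $K_{\bj\bw}\subset f_\bu(Q')$. But $p_{\bj\bw}>\varepsilon p_\bu$, which contradicts Lemma \ref{l-schief}.

Take $x_0\in K$ and $r>0$ such that the ball of radius $(1+C_1)r$ about $x_0$ lies in $Q$. Let $O$ be the open ball of radius $r$ about $x_0$, and set
$$V=\bigcup_{\bv\in\Sigma^*}f_{\bv\bk}(O).$$
This set is open and bounded, meets $K$, and contains each $f_i(V)$. Suppose that $f_a(V)$ meets $f_b(V)$ for some $a\ne b$. Then $f_\bu(O)$ meets $f_{\bu'}(O)$ for some words $\bu=a\bv\bk$ and $\bu'=b\bv'\bk$. By symmetry we may assume $p_{\bu'}\le p_\bu$. Then (\ref{e-shapes}) gives $\|f_\bu^{-1}f_{\bu'}(x_0)-x_0\|<(1+C_1)r$. Thus $f_{\bu'}(x_0)\in f_\bu(Q)\cap K_b$, contrary to the claim. \qed

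\section{Proof of Theorem \ref{t-sharp}}

\noindent{\bf (a).} The pieces in our example point in well separated directions, as in the self-affine sets of Kakeya type of \cite{KS}. This keeps the measure positive for all vertical translations, and we use that freedom to make two pieces cross at a suitable point.

Write the points of $\R^n$ as $(x,y)$, where $x=(x_1,\dots,x_{n-1})$ and $y\in\R$. For an integer $l\ge2$, put $N=2^{n-1}l$ and $a=2^{n-1}N^{-n/s}$. Since $s<n$, we can fix $l$ so large that $al=N^{1-n/s}\le1/4$. Consider the $N$ maps
$$f_{(\epsilon,j)}(x,y)=\Big(\frac{x+\epsilon}2,\ ay+jx_1+d_j\Big),\qquad\epsilon\in\{0,1\}^{n-1},\quad0\le j\le l-1,$$
with real numbers $d_j$ to be chosen later. They are contractions for the norm $\max\{|x|_\infty,|y|/(2l)\}$. Each has determinant $N^{-n/s}$, so the pseudo similarity dimension is $s$ and all weights equal $1/N$. The projection of $\sigma$ to the $x$-coordinates is Lebesgue measure on $[0,1]^{n-1}$. For a word $\bi=(\epsilon_1,j_1)\dots(\epsilon_k,j_k)$,
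\begin{equation}\label{e-slope}
A_\bi(x,y)=(2^{-k}x,\ a^ky+2^{-k}\theta_\bi x_1),\qquad\theta_\bi=2\sum_{m=1}^k(2a)^{m-1}j_m .
\end{equation}
If $\bi$ and $\bi'$ have the same length and their $j$-sequences first differ at position $m$, then
\begin{equation}\label{e-angle}
|\theta_\bi-\theta_{\bi'}|\ge2(2a)^{m-1}\Big(1-\frac{2a(l-1)}{1-2a}\Big)\ge(2a)^{m-1}.
\end{equation}

\noindent{\bf Claim 1:} $\HA(K)>0$ for every choice of the $d_j$.

\vspace{0.2cm}
Let $E$ be a translate of $A_\bi B$, where $|\bi|=k$. We have
$$\sigma(E)=N^{-k}\sum_{|\bi'|=k}\sigma(f_{\bi'}^{-1}(E)).$$
The $x$-projection of $E$ meets at most $3^{n-1}$ closed dyadic cubes of side $2^{-k}$. So at most $3^{n-1}$ $\epsilon$-sequences contribute to the sum. Fix one of them. The word $\bi'$ with the same $j$-sequence as $\bi$ contributes at most $1$.

There are at most $l^{k-m+1}$ words $\bi'$ whose $j$-sequence first differs from that of $\bi$ at position $m$. By (\ref{e-slope}), the function $y-\theta_\bi x_1$ on $E$ and the function $y-\theta_{\bi'}x_1$ on $K_{\bi'}$ each take values in an interval of length $Ca^k$. Here $C$ depends only on the IFS. By (\ref{e-angle}), on $E\cap K_{\bi'}$ the coordinate $x_1$ is confined to an interval of length $2Ca^k(2a)^{1-m}$. Under $\sigma\circ f_{\bi'}^{-1}$, this coordinate is uniformly distributed on an interval of length $2^{-k}$. Hence $\sigma(f_{\bi'}^{-1}(E))\le2C(2a)^{k-m+1}$. Since $2al\le1/2$,
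$$\sigma(E)\le3^{n-1}N^{-k}\Big(1+2C\sum_{m=1}^k(2al)^{k-m+1}\Big)\le3^{n-1}(1+2C)\,p_\bi .$$
The claim follows from Theorem \ref{t-formula}.

\vspace{0.2cm}
Now fix a sequence $\epsilon_1\epsilon_2\dots$ in $\{0,1\}^{n-1}$ which contains every finite block, and put $\xi_k=\sum_{m\ge1}2^{-m}\epsilon_{k+m}$. The sequence $(\xi_k)$ enters each non-empty open subset of $(0,1)^{n-1}$ infinitely often. Writing $\xi_{k,1}$ for the first coordinate of $\xi_k$, set
$$d_1=-(1-a)\sum_{k\ge1}a^{k-1}\xi_{k,1},\qquad d_j=0\quad(j\ne1).$$

\noindent{\bf Claim 2:} For this choice the OSC fails.

\vspace{0.2cm}
For $j\in\{0,1\}$, let $\bi_k^j=(\epsilon_1,j)\dots(\epsilon_k,j)$. Let $(\xi_k,\eta_k^j)\in K$ be the point with code $(\epsilon_{k+1},j)(\epsilon_{k+2},j)\dots$. Then
$$\eta_0^j=\sum_{k\ge1}a^{k-1}(j\xi_{k,1}+d_j)=0\qquad(j=0,1).$$
So $f_{\bi_k^j}(\xi_k,\eta_k^j)=(\xi_0,0)$ for both values of $j$ and all $k$.

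Suppose that $V$ gives the OSC. Since $f_i(V)\subset V$ for all $i$, we have $K\subset\overline V$. Thus $V$ contains a point $(x^*,y^*)$ with $x^*\in(0,1)^{n-1}$. There are therefore $r>0$ and infinitely many $k$ such that $(\xi_k+te_1,y^*)\in V$ whenever $|t|\le r$. By (\ref{e-slope}),
$$f_{\bi_k^j}(\xi_k+te_1,y^*)=\big(\xi_0+2^{-k}te_1,\ a^k(y^*-\eta_k^j)+2^{-k}\theta_{\bi_k^j}\,t\big).$$
Here $\theta_{\bi_k^0}=0$ and $\theta_{\bi_k^1}\ge2$. The two points obtained for $j=0$ and $j=1$ coincide when
$$t=(2a)^k\,(\eta_k^1-\eta_k^0)/\theta_{\bi_k^1},$$
and this number tends to $0$ as $k\to\infty$. Hence $f_{\bi_k^0}(V)$ meets $f_{\bi_k^1}(V)$ for some $k\ge1$. These two words begin with different letters, so this contradicts the OSC. Part (a) is proved.

\vspace{0.3cm}
\noindent{\bf (b).} This direction is elementary. As in Edgar's examples \cite{E}, the attractor is degenerate. Choose $p_1\in(1/2,2^{-s/n})$, $p_2=1-p_1$ and $\alpha\in(p_1^{n/s},1/2)$. Define $b_i\in(0,1)$ by $\alpha b_i^{n-1}=p_i^{n/s}$, and let
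$$A_i=\mathrm{diag}(\alpha,b_i,\dots,b_i)\quad(i=1,2),\qquad t_1=0,\qquad t_2=(1-\alpha)e_1 .$$
We use the Euclidean norm. The pseudo similarity dimension is $s$, and $K$ is a Cantor set on the first axis. The set $V=(0,1)\times(-1,1)^{n-1}$ gives the SOSC. Each $K_\bi$ with $|\bi|=k$ lies in a segment of length $\alpha^k$ on the first axis, and hence in a translate of $A_2^kB$. These $2^k$ cells have total cost $(2p_2)^k$, which tends to $0$. Thus $\HA(K)=0$. \qed

\begin{thebibliography}{99}

\bibitem{AL} S. Akiyama and J.-Y. Lee, Algorithm for determining pure pointedness of self-affine tilings, arXiv:1003.2898.

\bibitem{BG} C. Bandt and S. Graf, Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, Proc. Amer. Math. Soc. 114 (1992), 995--1001.

\bibitem{B} B. B\'ar\'any, Hausdorff measure of dominated planar self-affine sets with large dimension, arXiv:2504.04525.

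\bibitem{BKY} B. B\'ar\'any, A. K\"aenm\"aki and H. Yu, Finer geometry of planar self-affine sets, arXiv:2107.00983.

\bibitem{BV} M. Barnsley and A. Vince, Fractal tilings from iterated function systems, Discrete Comput. Geom. 51 (2014), 729--752.

\bibitem{CJPPS} M. Cs\"ornyei, T. Jordan, M. Pollicott, D. Preiss and B. Solomyak, Positive-measure self-similar sets without interior, Ergodic Theory Dynam. Systems 26 (2006), 755--758.

\bibitem{E} G. A. Edgar, Fractal dimension of self-affine sets: some examples, Rend. Circ. Mat. Palermo (2) Suppl. 28 (1992), 341--358.

\bibitem{FF} D.-J. Feng and Z. Feng, Typical self-affine sets with non-empty interior, arXiv:2209.09126.

\bibitem{FGQ} X. Fu, J.-P. Gabardo and H. Qiu, Open set condition and pseudo Hausdorff measure of self-affine IFSs, arXiv:1903.02394.

\bibitem{HL} X.-G. He and K.-S. Lau, On a generalized dimension of self-affine fractals, Math. Nachr. 281 (2008), 1142--1158.

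\bibitem{H} J. E. Hutchinson, Fractals and self-similarity, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{KS} A. K\"aenm\"aki and P. Shmerkin, Overlapping self-affine sets of Kakeya type, Ergodic Theory Dynam. Systems 29 (2009), 941--965.

\bibitem{KV} A. K\"aenm\"aki and M. Vilppolainen, Separation conditions on controlled Moran constructions, arXiv:1701.08589.

\bibitem{LW} J. C. Lagarias and Y. Wang, Self-affine tiles in $\R^n$, Adv. Math. 121 (1996), 21--49.

\bibitem{O} L. Olsen, Density theorems for Hausdorff and packing measures of self-similar sets, Aequationes Math. 75 (2008), 208--225.

\bibitem{RV} T. Rajala and M. Vilppolainen, Weakly controlled Moran constructions and iterated functions systems in metric spaces, arXiv:1003.0349.

\bibitem{S} A. Schief, Separation properties for self-similar sets, Proc. Amer. Math. Soc. 122 (1994), 111--115.

\bibitem{St} R. S. Strichartz, Fractals in the large, Canad. J. Math. 50 (1998), 638--657.

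\end{thebibliography}

\end{document}
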